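\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ejem}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\D}{\Delta}
\newcommand{\I}{\mathrm{Id}}

\title{Forms on $\Z_2^k$-manifolds are functions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact flat $n$-manifold with holonomy group $\Z_2^k$.
Replacing each $dx_i$ by a sign $v_i=\pm1$ turns the differential forms
on $M$ into the functions on $2^{n-k}$ disjoint copies of its covering
torus, and this substitution commutes with the Laplacian. The theorem of
Miatello, Podest\'a and Rossetti on the spectrum of $M$ on all forms, on
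even forms and on odd forms follows with no trace computation.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{MPR}, Miatello, Podest\'a and Rossetti determined the spectrum
of the Hodge Laplacian on forms of all degrees, taken together, for every
\emph{$\Z_2^k$-manifold}, meaning a compact flat manifold whose holonomy
group is $\Z_2^k$. In dimension $n$ it consists of $2^{n-k}$ copies of
the spectrum on functions of the covering torus, shared equally between
even and odd forms. From this they obtained very large families of
nonhomeomorphic manifolds that are isospectral on forms.

Their proof has three steps. The multiplicity formula of
\cite[Theorem~3.1]{MR} expresses each multiplicity as an average of
traces on exterior powers, weighted by exponential sums over the dual
lattice. The traces are then identified with values of Krawtchouk
polynomials. Finally, binomial identities show that the contributions of
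the nontrivial holonomy elements cancel when the degrees are added. The
last two steps can be shortened by the classical identity
$\sum_p t^p\operatorname{tr}(\bigwedge^pB)=\det(\I+tB)$ at $t=\pm1$, but
the argument remains a cancellation in a trace formula. We know of no
other proof of the theorem in the literature.

The purpose of this note is to give a proof that needs none of the three
steps. We regard a form as a function on $2^n$ copies of $\R^n$, one for
each vertex of a cube. The holonomy group permutes the vertices freely,
so in the quotient these copies become $2^{n-k}$ tori. The antipodal map
of the cube pairs off the tori, and this accounts for even and odd forms.
The only spectrum we need to know is that of a flat torus. The proof also
carries eigenforms explicitly from one manifold to another
(Example~\ref{ghw}).

The substitution we use is the classical Fourier--Walsh expansion of a
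function on the cube (see \cite[Chapter~1]{OD}). The fact that diagonal
holonomy acts on the forms $dx_J$ by products of signs is used in
\cite[Remark~3.6]{MR} to compute traces, and in \cite{LMR} to study
cohomology rings. The closest earlier argument without traces that we
know is due to Gordon and Rossetti \cite[Theorem~1.3]{GR}. They use the
Hodge star to show that dividing by an orientation reversing isometric
involution halves the multiplicities in the middle degree. This covers
the odd forms on a Klein bottle (see the proof of
\cite[Theorem~3.1]{GR}).

\section{Preliminaries}

We fix notation, referring to \cite{Ch} for background. Let
$M_\G=\G\backslash\R^n$, where $\G$ is a Bieberbach group, so that $\G$
is a discrete and cocompact group of isometries without torsion. Its
elements are written $\g=BL_b\colon x\mapsto B(x+b)$, with $B$
orthogonal. The matrices $B$ that occur make up the holonomy group $F$.
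The elements with $B=\I$ are the translations by a lattice $\Ld$, and
$T_\Ld=\Ld\backslash\R^n$ is the covering torus.

All forms and functions are smooth, and forms need not be homogeneous.
A form on $M_\G$ is a $\G$-invariant form on $\R^n$. For
$J=\{j_1<\dots<j_p\}\subset\{1,\dots,n\}$ put
$dx_J=dx_{j_1}\wedge\dots\wedge dx_{j_p}$. In orthonormal coordinates the
Hodge Laplacian acts on each coefficient separately:
\begin{equation}\label{lap}
 \D\sum_J f_J\,dx_J=\sum_J(\D f_J)\,dx_J,
 \qquad \D f=-\sum_i\partial_i^2f.
\end{equation}
We write $d_{f,\mu}(\G)$, $d_{e,\mu}(\G)$ and $d_{o,\mu}(\G)$ for the
multiplicity of $4\pi^2\mu$ as an eigenvalue of $\D$ on all forms, on
even forms and on odd forms of $M_\G$.

By Fourier series, the multiplicity of $4\pi^2\mu$ on functions of
$T_\Ld$ is $|\Ld^*_\mu|$, where $\Ld^*_\mu$ is the set of vectors of
squared length $\mu$ in the dual lattice. Two lattices are called
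isospectral when their tori are.

\section{The spectrum on forms}

\begin{teo}[{\cite[Theorem~2.1]{MPR}}]\label{main}
Let $M_\G$ be a $\Z_2^k$-manifold of dimension $n$ with translation
lattice $\Ld$. For every $\mu\ge0$,
\[
 d_{f,\mu}(\G)=2^{n-k}|\Ld^*_\mu|,\qquad
 d_{e,\mu}(\G)=d_{o,\mu}(\G)=2^{n-k-1}|\Ld^*_\mu|.
\]
Hence, for two $\Z_2^k$-manifolds, isospectrality on all forms, on even
forms and on odd forms are each equivalent to isospectrality of the
translation lattices. All three hold when the covering torus is the same.
\end{teo}

\begin{proof}
The elements of $F$ are commuting orthogonal involutions, so we may
choose orthonormal coordinates in which they are all diagonal, with
diagonal entries $\pm1$. (The axes need not be related to $\Ld$.) Let
$Q=\{\pm1\}^n$, and replace each $dx_i$ by the coordinate $v_i$ of
$v\in Q$:
\begin{equation}\label{sub}
 \omega=\sum_J f_J\,dx_J\quad\longmapsto\quad
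 \widetilde\omega(x,v)=\sum_J f_J(x)\prod_{i\in J}v_i .
\end{equation}
A function of one sign $v_i$ can be written as $a+cv_i$ in exactly one
way. Applying this to $v_1,\dots,v_n$ in turn, we see that \eqref{sub} is
a linear bijection from forms on $\R^n$ to functions on $\R^n\times Q$.
By \eqref{lap} it commutes with $\D$. Let $\g=BL_b\in\G$ act on
$\R^n\times Q$ by $(x,v)\mapsto(\g x,Bv)$. Pulling back by $\g$
multiplies $dx_i$ and $v_i$ by the same sign, so \eqref{sub} also
commutes with $\G$. It therefore identifies the forms on $M_\G$ with the
functions on
\[
 X=\G\backslash(\R^n\times Q).
\]

A diagonal matrix that fixes a point of $Q$ is the identity. So each of
the $2^n$ sheets $\R^n\times\{v\}$ has stabilizer $\Ld$ in $\G$, and its
orbit consists of $2^k$ sheets. Thus \emph{$X$ is the disjoint union of
$2^{n-k}$ copies of $T_\Ld$}, which gives $d_{f,\mu}(\G)$.

Even and odd forms correspond to functions that are even and odd under
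the isometric involution $(x,v)\mapsto(x,-v)$ of $X$. This involution
maps no torus to itself: $Bv=-v$ would force $B=-\I$, and then
$BL_b\in\G$ would have order two. So it exchanges the tori in $2^{n-k-1}$
pairs. An even function, and likewise an odd one, amounts to an arbitrary
function on one torus from each pair. This gives $d_{e,\mu}(\G)$ and
$d_{o,\mu}(\G)$.

The assertions on isospectrality follow, since each of the three spectra
is that of $T_\Ld$ repeated a number of times depending only on $n-k$.
(Any of these spectra determines $n$, by the growth of its eigenvalues.)
\end{proof}

\begin{rem}
The absence of torsion was used only to exclude $-\I$ from $F$. Hence the
formula for $d_{f,\mu}$ holds for every compact flat orbifold with
holonomy group $\Z_2^k$, and the other two hold whenever $-\I\notin F$.
If $-\I\in F$ they fail at $\mu=0$, since no nonzero odd form with
constant coefficients is invariant.
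\end{rem}

\section{An example and a counterexample}

\begin{ejem}\label{ghw}
Let $k=n-1$. Then $X$ is a single pair of tori, one of which is the image
of the sheet $v=(1,\dots,1)$. So adding up the coefficients,
\[
 \sum_J f_J\,dx_J\longmapsto\sum_J f_J,
\]
is a bijection, commuting with $\D$, from the even forms on $M_\G$ to the
functions on $T_\Ld$. The same is true for odd forms. For the Klein
bottle given by $\Ld=\Z^2$ and $\g(x_1,x_2)=(-x_1,x_2+\frac12)$, the even
and the odd form corresponding to a function $f$ are
\[
 f_++f_-\,dx_1\wedge dx_2\quad\text{and}\quad f_-\,dx_1+f_+\,dx_2,
 \qquad\text{where } f_\pm=\tfrac12(f\pm f\circ\g).
\]

The $2^{(n-1)(n-2)/2}$ nonhomeomorphic manifolds constructed in
\cite[Section~4]{MPR} all have $k=n-1$ and $\Ld=\Z^n$. To transplant an
even or odd eigenform from one of them to another, take the unique form
of that parity on the second manifold whose coefficients have the same
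sum.
\end{ejem}

\begin{ejem}
It is shown in \cite[Example~3.5]{MPR} that the theorem does not extend
to holonomy group $\Z_4$. One can see in dimension three which step of
the proof breaks down. Let $B$ be a quarter turn about the third axis and
let $\G=\langle BL_{e_3/4},\Z^3\rangle$. The holonomy group still
permutes $Q$ freely, so $X$ consists of two tori. But $B$ fixes
$dx_1\wedge dx_2$ and changes the sign of $v_1v_2$, so \eqref{sub} no
longer commutes with $\G$. Indeed, the harmonic functions on $X$ form a
space of dimension two, while $M_\G$ carries the four independent
harmonic forms $1$, $dx_3$, $dx_1\wedge dx_2$ and
$dx_1\wedge dx_2\wedge dx_3$.
\end{ejem}

\end{document}
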